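\documentclass[10pt]{amsart}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rational maps with prescribed multipliers]
{Newton Maps, Necklaces, and the Number of Rational Maps
with Prescribed Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $d\geq 3$, the number of rational maps of
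degree $d$ which have prescribed generic multipliers at all their
fixed points and at $d-2$ further cycles of arbitrary periods.
The number is a product of falling factorials of necklace numbers.
Equivalently, we count the hyperbolic components with $2d-2$
attracting cycles of which $d$ are fixed points, and the polynomials
for which Newton's method has the largest possible number of
superattracting cycles. The same formula solves the corresponding
problem for polynomial maps with arbitrary periods.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

The multipliers of the periodic orbits are the basic conjugacy
invariants of a rational map of $\bP^1(\bC)$.
By a theorem of McMullen \cite{Mc}, they determine the conjugacy class
up to finitely many choices, except for the flexible Latt\`es maps.
Ji and Xie \cite{JX} proved that they determine a generic map uniquely.

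The moduli space of the maps of degree $d$ has dimension $2d-2$,
and the multipliers of $2d-2$ suitable cycles are already
algebraically independent \cite{Gor}.
This leads to an enumerative problem:
{\em How many maps have given multipliers at $2d-2$ cycles of given
periods?}
When the multipliers lie in the unit disk, the problem is that of
counting hyperbolic components.

The first multipliers to prescribe are those of the fixed points.
For $d=2$ they determine the map \cite{M1}.
For $d\geq 3$ they account for only $d$ parameters, so that $d-2$
further cycles are needed. We solve the problem in this setting,
for all degrees and all periods of the further cycles.
Polynomial maps will be treated at the same time.

\subsection{Marked maps}

Fix $d\geq 3$. We distinguish two cases, each with an integer $r$ and
a vector of periods $\bn=(n_1,\dots,n_r)$:
\begin{alignat*}{3}
&\text{(R)\quad rational maps:}&\qquad r&=d-2,&\qquad n_i&\geq 2,\\
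&\text{(P)\quad polynomials:}& r&=d-1,& n_i&\geq 1.
\end{alignat*}

\begin{defn}
A {\em marked map\/} of period $\bn$ is a tuple
$(f;z_0,\dots,z_d;O_1,\dots,O_r)$, where $f$ is a rational map of
degree $d$, the $z_k$ are distinct fixed points of $f$, and the $O_i$
are distinct cycles of $f$ of exact periods $n_i$.
In case (P) we also require that $f$ is a polynomial, $z_0=\infty$,
and $O_i\subset\bC$.
The set of marked maps modulo M\"obius conjugation is denoted by
$\cM(\bn)$.
\end{defn}

Let $\lambda_k$ and $w_i$ be the multipliers of $z_k$ and $O_i$.
The {\em multiplier map\/} is
\begin{equation}
\Lambda:\cM(\bn)\rightarrow\bC^e,\qquad
\Lambda=
\begin{cases}
(\lambda_1,\dots,\lambda_d,w_1,\dots,w_r)&\text{(R)}\\
(w_1,\dots,w_r)&\text{(P)},
\end{cases}
\end{equation}
where $e=2d-2$ and $e=d-1$, respectively.
In case (R) the remaining multiplier $\lambda_0$ is fixed by the index
formula $\sum_{k=0}^d(1-\lambda_k)^{-1}=1$.
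Our problem is to find the cardinality of a generic fiber of $\Lambda$.

\subsection{Known results}

For quadratic rational maps, the hyperbolic components with two
attracting cycles were counted by Kiwi and Rees \cite{KR}.
In any degree, Gauthier, Okuyama, and Vigny \cite{GOV} obtained the
asymptotics of the number of components as all the periods tend to
infinity, in terms of the mass of the bifurcation measure.
The case $d=3$, $\bn=(2)$ of (R) was examined by computer in \cite{HT}.
Gotou \cite{Got} corrected the conclusion drawn there, and gave upper
bounds for the number of maps sharing their multipliers at the fixed
points and at the cycles of one more period.
To our knowledge, no exact formula has been available in case (R) for
any $d\geq 4$.

More is known for polynomials. If all $n_i=1$, a generic fiber gives
$(d-2)!$ conjugacy classes of polynomials \cite{F,Su}, and Sugiyama
\cite{Su} described the special fibers as well.
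If the periods are pairwise distinct, the count is essentially known
from B\'ezout's theorem and transversality (cf.\ \cite{E,FG,GOV}).
Thus in case (P) we claim novelty only for repeated periods.

\subsection{The number $D(\bn)$}

Let $R_m$ be the number of primitive necklaces of length $m$ in $d$
letters, namely, the number of orbits of size $m$ of the shift on
$\{1,\dots,d\}^{\bZ}$. It is determined by
\begin{equation}
\sum_{k\mid m}kR_k=d^m.
\end{equation}
For example, $R_1=d$ and $R_2=d(d-1)/2$.
Writing $(X)_k=X(X-1)\cdots(X-k+1)$, we put
\begin{equation}\label{eq:D}
D(\bn)=(d-2)!\prod_{m\geq 1}m^{N_m}(R_m)_{N_m},
\qquad N_m=|\{\,i\mid n_i=m\,\}|.
\end{equation}
Let $\bD$ be the open unit disk. Our main result is the following.

\begin{thm}\label{thm:main}
In both cases (R) and (P), the following statements hold.
\par
(i) The fiber of $\Lambda$ over any point of\/ $\bD^e$ has exactly
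$D(\bn)$ elements.
\par
(ii) The fiber of $\Lambda$ over any point of a nonempty Zariski open
subset of\/ $\bC^e$ has exactly $D(\bn)$ elements. The underlying maps
$f$ form exactly $D(\bn)$ conjugacy classes in case (R), and exactly
$D(\bn)/d!$ affine conjugacy classes in case (P).
\par
(iii) Every fiber of $\Lambda$ has at most $D(\bn)$ isolated points.
\end{thm}

\begin{exmp}
In case (R), the shortest possible periods are $\bn=(2,\dots,2)$, and
\begin{equation}
D(2,\dots,2)=(d-2)!\prod_{j=0}^{d-3}(d^2-d-2j).
\end{equation}
For $d=3$, $4$, $5$, $6$, the values are $6$, $240$, $34560$,
$12579840$.
In case (P) with all $n_i=1$, we recover $D(\bn)/d!=(d-2)!$.
\end{exmp}

\begin{rem}
Collections of $2d-2$ cycles containing fewer than $d$ fixed points
are not covered. The proof of Proposition \ref{prop:nondeg} does not
apply to them, and we do not know an exact formula in that case.
\end{rem}

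In case (R), the fiber over the origin consists of Newton maps of
polynomials. Smale \cite{Sm} asked for a description of the
polynomials whose Newton maps have attracting cycles other than the
roots. There are at most $d-2$ such cycles, and Hurley \cite{H} showed
that the bound is attained. The postcritically finite Newton maps were
classified by graphs in \cite{LMS}. Our formula enumerates the
extremal ones (Corollary \ref{cor:newton}).

The proof goes as follows.
In Section \ref{sec:coe} we impose periodicity, together with any
given set of coincidences, on the critical orbits, and show that the
resulting system attains its B\'ezout number (Theorem
\ref{thm:bezout}). The main point is that a multiple root of a
polynomial is an attracting fixed point of its Newton map, and
therefore attracts a critical point. This property of degenerate
Newton maps also plays a role in the work of Nie and Pilgrim \cite{NP}
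on bounded hyperbolic components.
In Section \ref{sec:portrait} the unwanted coincidences are removed
(Theorem \ref{thm:portrait}). The technique, one reduced system for
each partition followed by M\"obius inversion, is the one applied to
linear congruences in \cite[Section 3]{KN}.
Theorem \ref{thm:main} is deduced in Section \ref{sec:degree}.
A transversality lemma is proved in the appendix.

\section{Critical orbit equation}\label{sec:coe}

\subsection{Newton maps and polynomials}

For $z=(z_1,\dots,z_d)\in\bC^d$, let $p(x)=\prod_{k=1}^d(x-z_k)$.
In case (P) we use one more parameter $\tau$.
Define polynomials $A$, $B$, $g$ in $x$ by
\begin{alignat}{4}
&\text{(R)}&\qquad A&=xp'-p,&\qquad B&=p',&\qquad g&=p''/(d(d-1)),\\
&\text{(P)}& A&=\tau x+p,& B&=\tau,& g&=(p'+\tau)/d,
\end{alignat}
and put $f=A/B$. Thus $f$ is the Newton map $x-p/p'$ in case (R),
and $f=x+p/\tau$ in case (P). The polynomial $g$ is monic of degree
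$r$.

We say that the parameters are {\em nondegenerate\/} if the $z_k$ are
distinct and, in case (P), $\tau\neq 0$.
Conjugation of $f$ by $x\mapsto\alpha x+\beta$ corresponds to
$z_k\mapsto\alpha z_k+\beta$, $\tau\mapsto\alpha^{d-1}\tau$.

\begin{lem}\label{lem:basic}
(i) For nondegenerate parameters, $f$ has degree $d$, and its fixed
points are $\infty,z_1,\dots,z_d$. Its critical points in $\bC$,
with multiplicity, are the zeros of $pg$ in case (R), and those of $g$
in case (P).
\par
(ii) A rational map of degree $d$ with distinct fixed points
$\infty,z_1,\dots,z_d$ and with $\lambda_1=\dots=\lambda_d=0$ is equal
to $x-p/p'$.
\end{lem}

\begin{proof}
(i) The polynomials $A$ and $B$ are coprime, $\deg A=d>\deg B$, and
$A-xB=\pm p$. The Wronskian $A'B-AB'$ is $pp''$ in case (R), and
$\tau(p'+\tau)$ in case (P).

(ii) Let $f$ be such a map. The poles of $1/(x-f(x))$ in $\bC$ are the
$z_k$. They are simple, with residue $(1-\lambda_k)^{-1}=1$.
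The function vanishes at $\infty$, which is a simple fixed point.
Hence it equals $\sum_k(x-z_k)^{-1}=p'/p$.
\end{proof}

\subsection{Portraits}

Fix a positive integer $L$. The {\em critical orbit equation\/} (COE)
is the following system for the parameters and $c=(c_1,\dots,c_r)$:
\begin{equation}\label{eq:coe}
g(x)=\prod_{i=1}^r(x-c_i),\qquad f^L(c_i)=c_i\quad(1\leq i\leq r).
\end{equation}
Here $f^L$ is the $L$th iterate. Let $\Sol$ be the set of solutions
with nondegenerate parameters, modulo the affine group.

Let $I=\{1,\dots,r\}\times\bZ/L\bZ$, and let $T(i,a)=(i,a+1)$.
We denote by $\cL$ the set of those partitions of $I$ whose blocks are
permuted by $T$. The number of blocks of $\pi\in\cL$ is written
$l(\pi)$. We write $\pi'\leq\pi$ when $\pi$ refines $\pi'$.

\begin{defn}
The {\em portrait\/} of a solution is the partition of $I$ into the
fibers of the map $(i,a)\mapsto f^a(c_i)$. It belongs to $\cL$.
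Let $\Sol_\pi\subset\Sol$ be the set of solutions with portrait $\pi$,
and let
\begin{equation}\label{eq:union}
\Sol_{\leq\pi}=\bigsqcup_{\pi'\leq\pi}\Sol_{\pi'}.
\end{equation}
\end{defn}

\subsection{Reduced equation}\label{subsec:reduced}

Fix $\pi\in\cL$, and let $J$ be the set of its blocks.
For $j\in J$, let $m_j$ be the number of $i$ such that $(i,0)\in j$.
We put $C=\{\,j\in J\mid m_j>0\,\}$.
For $j\in C$, let $\ell_j$ be the least positive integer such that
$T^{\ell_j}j\in C$, and let $\sigma(j)=T^{\ell_j}j$.
Then $\sigma$ is a permutation of $C$.
Since every $T$-orbit in $J$ meets $C$, each element of $J$ is uniquely
written as $T^aj$ with $j\in C$ and $0\leq a<\ell_j$. In particular,
\begin{equation}\label{eq:sum}
\sum_{j\in C}m_j=r,\qquad\sum_{j\in C}\ell_j=l(\pi).
\end{equation}

A solution of the COE has portrait $\leq\pi$ if and only if
$(i,a)\mapsto f^a(c_i)$ factors through a map $j\mapsto x_j$ on $J$.
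Such a map satisfies $f(x_j)=x_{Tj}$, and it is determined by its
values on $C$. Therefore $\Sol_{\leq\pi}$ is the set of nondegenerate
solutions, modulo the affine group, of
\begin{equation}\label{eq:red}
g(x)=\prod_{j\in C}(x-x_j)^{m_j},\qquad
f^{\ell_j}(x_j)=x_{\sigma(j)}\quad(j\in C).
\end{equation}

Next we make (\ref{eq:red}) homogeneous. In case (P), substitute
$\tau=t^{d-1}$; in case (R) the variable $t$ is absent.
Then $A$ and $B$ are homogeneous in $(x,z,t)$ of degrees $d$ and $d-1$.
Define polynomials $X_a(x)$, $Y_a(x)$ by $X_0=x$, $Y_0=1$, and
\begin{equation}\label{eq:XY}
X_{a+1}=Y_a^d\,A(X_a/Y_a),\qquad Y_{a+1}=Y_a^d\,B(X_a/Y_a).
\end{equation}
By induction on $a$, they are homogeneous in $(x,z,t)$ of degrees $d^a$
and $d^a-1$, respectively.
In the projective space with coordinates $(z,(x_j)_{j\in C},t)$, we
consider the system
\begin{align}
z_1+\dots+z_d&=0,\label{eq:h0}\\
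g(x)&=\prod_{j\in C}(x-x_j)^{m_j},\label{eq:h1}\\
X_{\ell_j}(x_j)&=x_{\sigma(j)}Y_{\ell_j}(x_j)\qquad(j\in C).
\label{eq:h2}
\end{align}
The identity (\ref{eq:h1}) stands for $r$ equations of degrees
$1,2,\dots,r$, and (\ref{eq:h2}) has degree $d^{\ell_j}$.
In both cases, the number $1+r+|C|$ of the equations is the dimension
of the projective space.

For nondegenerate parameters, $X_a$ and $Y_a$ have no common zero, and
$f^a=X_a/Y_a$. Hence (\ref{eq:h1}) and (\ref{eq:h2}) are then
equivalent to (\ref{eq:red}).

\subsection{Absence of degenerate solutions}

We use the following theorem of Fatou \cite[Sections 8 and 10]{M2}.

\begin{lem}\label{lem:fatou}
Let $f$ be a rational map of degree at least $2$.
\par
(i) The immediate basin of every attracting cycle contains a critical
point.
\par
(ii) If $f$ has a fixed point whose multiplier satisfies
$0<|\lambda|<1$ or $\lambda=1$, then some critical point of $f$ has an
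infinite forward orbit.
\end{lem}

\begin{prop}\label{prop:nondeg}
Every projective solution of (\ref{eq:h0})--(\ref{eq:h2}) has
nondegenerate parameters.
\end{prop}

\begin{proof}
Take a solution, and let $s$ be the number of distinct roots of $p$.

{\em Case (R).}
If $s=1$, then $z=0$ by (\ref{eq:h0}), and all $x_j=0$ by
(\ref{eq:h1}). This is not a point of the projective space.

Suppose that $2\leq s<d$. The common zeros on $\bP^1$ of the forms
$Y^dA(X/Y)$ and $Y^dB(X/Y)$ are the multiple roots of $p$.
After their common factor is canceled, $f=x-p/p'$ is a rational map of
degree $s$. It fixes $\infty$ and all the roots of $p$, and a root of
multiplicity $k$ has multiplier $1-1/k$.
Since $k\geq 2$ for some root, Lemma \ref{lem:fatou} (ii) gives a
critical point $\gamma$ of $f$ with an infinite orbit $\Gamma$.

Being infinite, $\Gamma$ contains neither $\infty$ nor a root of $p$.
In particular, $p(\gamma)\neq 0$ and $p'(\gamma)\neq 0$.
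From $f'=pp''/(p')^2$ we get $g(\gamma)=0$, so that $\gamma=x_j$ for
some $j\in C$. Furthermore, for any $y\in\Gamma$, the pair
$(X_a(y),Y_a(y))$ is nonzero and represents $f^a(y)$.
Thus (\ref{eq:h2}) yields $x_{\sigma(j)}=f^{\ell_j}(x_j)\in\Gamma$.
The same argument applies to $\sigma(j)$, $\sigma^2(j)$, and so on.
As $\sigma$ is a permutation, $\gamma$ is periodic, which is a
contradiction. Hence $s=d$.

{\em Case (P).}
Suppose that $t=0$. Then $Y_a=0$ and $X_a=p^{d^{a-1}}$ for $a\geq 1$.
By (\ref{eq:h1}) and (\ref{eq:h2}), every zero of $p'$ is a root of
$p$. But only $d-s$ of the $d-1$ zeros of $p'$, counted with
multiplicity, are roots of $p$. Hence $s=1$, and all the coordinates
vanish as before. Therefore $t\neq 0$.

Now $f$ is a polynomial of degree $d$, all of whose critical points
are periodic by (\ref{eq:h2}). A multiple root of $p$ would be a fixed
point of multiplier $1$, which Lemma \ref{lem:fatou} (ii) excludes.
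\end{proof}

\subsection{The B\'ezout number}

\begin{lem}\label{lem:trans}
The Zariski tangent space of the projective scheme defined by
(\ref{eq:h0})--(\ref{eq:h2}) is zero at each of its points.
\end{lem}

The lemma is needed also at the solutions whose portraits are strictly
coarser than $\pi$. We prove it in this generality in Appendix
\ref{sec:trans}.

\begin{thm}\label{thm:bezout}
For any $\pi\in\cL$,
\begin{equation}
|\Sol_{\leq\pi}|=(d-2)!\,d^{\,l(\pi)}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:trans}, the projective solutions are isolated and
simple. By B\'ezout's theorem and (\ref{eq:sum}), their number is
$r!\,d^{\,l(\pi)}$. They are all nondegenerate by Proposition
\ref{prop:nondeg}.

An element of $\Sol_{\leq\pi}$ has a representative satisfying
(\ref{eq:h0}), unique up to scaling. In case (R) it gives one
projective solution, and $r!=(d-2)!$. In case (P) it gives one for
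each root $t$ of $t^{d-1}=\tau$. These $d-1$ points are distinct since
$z\neq 0$, and $r!/(d-1)=(d-2)!$.
\end{proof}

\section{Solutions with a given portrait}\label{sec:portrait}

\subsection{Product formula}

For $\pi\in\cL$, let $N_m(\pi)$ be the number of the $T$-orbits of
size $m$ in the set of blocks of $\pi$. For a solution with portrait
$\pi$, this is the number of the cycles of period $m$ which contain
some $c_i$.

\begin{thm}\label{thm:portrait}
For any $\pi\in\cL$,
\begin{equation}\label{eq:portrait}
|\Sol_\pi|=(d-2)!\prod_{m\geq 1}m^{N_m(\pi)}(R_m)_{N_m(\pi)}.
\end{equation}
\end{thm}

Thus the number depends only on the periods of the cycles, and not on
how the critical points are placed on them.

\begin{exmp}
Consider case (R) with $d=4$ and $L=2$, and suppose that neither $c_i$
is fixed. If $c_1\neq c_2$, we normalize $(c_1,c_2)=(1,-1)$, so that
$p=x^4-6x^2+a_1x+a_0$. Put $b=f(1)$ and $b'=-f(-1)$.
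The condition $f(b)=1$ gives
\begin{equation*}
a_1=-(b+1)(3b^2-4b-3),\qquad a_0=3b^4-b^3-7b^2+5b-3,
\end{equation*}
and $f(-b')=-1$ gives the same relations with $(a_1,b)$ replaced by
$(-a_1,b')$.

The solution $b=b'=-1$ is $p=x^4-6x^2-11$, for which $c_1$ and $c_2$
form one cycle. Two more solutions have $b=b'$ and $3b^2-4b-3=0$.
The other eight are given by
\begin{equation*}
9s^4-6s^3-20s^2+88s-16=0,\qquad b+b'=s,\qquad bb'=11/(1-3s).
\end{equation*}
With the $4!$ labelings of the roots, we obtain $24$ solutions with
one cycle and $240$ with two cycles. As $R_2=6$, they agree with the
values $2!\cdot 2\cdot 6$ and $2!\cdot 2^2\cdot 6\cdot 5$ of
(\ref{eq:portrait}).
\end{exmp}

\subsection{Proof of Theorem \ref{thm:portrait}}

Let $\mu$ be the M\"obius function of the finite poset $\cL$
\cite[Chapter 3]{St}.

\begin{lem}\label{lem:words}
For any $\pi\in\cL$,
\begin{equation}\label{eq:words}
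\sum_{\pi'\leq\pi}\mu(\pi',\pi)\,d^{\,l(\pi')}
=\prod_{m\geq 1}m^{N_m(\pi)}(R_m)_{N_m(\pi)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega=\{1,\dots,d\}^{\bZ}$, with the shift $S$.
Consider the maps $\Phi:I\to\Omega$ such that $\Phi T=S\Phi$.
They correspond bijectively to the functions
$\varphi:I\to\{1,\dots,d\}$ through
$\Phi(u)=(\varphi(T^au))_{a\in\bZ}$.
The fibers of $\Phi$ form a partition in $\cL$.
Let $W_\pi$ be the set of the maps $\Phi$ for which this partition is
$\pi$.

Since $T$ permutes the blocks of $\pi$, the map $\Phi$ is constant on
the blocks if and only if $\varphi$ is. Hence
$\sum_{\pi'\leq\pi}|W_{\pi'}|=d^{\,l(\pi)}$, and the LHS of
(\ref{eq:words}) equals $|W_\pi|$.

On the other hand, $W_\pi$ is the set of the equivariant injections
from the set of blocks of $\pi$ into $\Omega$. To specify one, we
choose for each $m$ distinct images for the $N_m(\pi)$ orbits of size
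$m$ among the $R_m$ such orbits of $S$. Each orbit is then mapped onto
its image in one of $m$ ways. This gives the RHS.
\end{proof}

Inverting (\ref{eq:union}) and using Theorem \ref{thm:bezout}, we get
\begin{equation*}
|\Sol_\pi|=\sum_{\pi'\leq\pi}\mu(\pi',\pi)\,|\Sol_{\leq\pi'}|
=(d-2)!\sum_{\pi'\leq\pi}\mu(\pi',\pi)\,d^{\,l(\pi')}.
\end{equation*}
Now Theorem \ref{thm:portrait} follows from Lemma \ref{lem:words}.
\qed

\section{Degree of the multiplier map}\label{sec:degree}

\subsection{Hyperbolic components}

Suppose that a rational map of degree $d$ has $2d-2$ attracting
cycles, or that a polynomial of degree $d$ has $d-1$ attracting cycles
in $\bC$. By Lemma \ref{lem:fatou} (i), the basin of each of these
cycles contains exactly one critical point. It is simple and lies in
the immediate basin. Such a map is hyperbolic with connected Julia
set, and is said to be of {\em disjoint type}.
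Its fixed points are all simple.

We need the following case of Milnor's description of hyperbolic
components by Blaschke products (see also \cite{GOV}).

\begin{thm}[{\cite[Sections 5 and 9]{M3}}]\label{thm:milnor}
Let $H$ be a hyperbolic component of disjoint type, either in the
moduli space of the rational maps of degree $d$ with labeled fixed
points, or in the space of the monic centered polynomials of degree
$d$. Then the multipliers of the $2d-2$, respectively $d-1$,
attracting cycles define a homeomorphism from $H$ onto $\bD^{2d-2}$,
respectively $\bD^{d-1}$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The fiber over the origin}

Let $L$ be a common multiple of the $n_i$. Let $\pi\in\cL$ be the
partition in which $(i,a)$ and $(i',a')$ share a block if and only if
$i=i'$ and $a\equiv a'$ mod $n_i$. Then $N_m(\pi)=N_m$.

Take a marked map with $\Lambda=0$, and place $z_0$ at $\infty$.
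In case (R), $f=x-p/p'$ by Lemma \ref{lem:basic} (ii).
In case (P), $f=x+p/\tau$ for a unique $\tau\neq 0$.
Each $O_i$ contains a critical point, which is a zero of $g$ by Lemma
\ref{lem:basic} (i); in case (R) we use here that $n_i\geq 2$.
Since the $r$ cycles are distinct and $\deg g=r$, each $O_i$ contains
exactly one zero $c_i$ of $g$, and $g=\prod_i(x-c_i)$.
We thus obtain an element of $\Sol_\pi$.

Conversely, an element of $\Sol_\pi$ gives a marked map with
$\Lambda=0$, where $O_i$ is the orbit of $c_i$.
By Theorem \ref{thm:portrait},
\begin{equation}\label{eq:zero}
|\Lambda^{-1}(0)|=|\Sol_\pi|=D(\bn).
\end{equation}

\subsubsection{Proof of (i)}

In case (R), the marked maps over $\bD^e$ are of disjoint type.
A component $H$ in Theorem \ref{thm:milnor} is simply connected, so a
labeling of the attracting cycles at one point extends uniquely over
$H$. Hence $\Lambda^{-1}(\bD^e)$ is a disjoint union of copies of such
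components, each mapped bijectively onto $\bD^e$.
All the fibers over $\bD^e$ therefore have the cardinality
(\ref{eq:zero}).

In case (P), the same argument shows that the number of the tuples
$(f;O_1,\dots,O_r)$ with $f$ monic and centered and with given
multipliers is constant on $\bD^e$.
An affine automorphism of such a tuple fixes each of the $r\geq 2$
critical points in $\bC$, so it is the identity.
Thus every affine conjugacy class of tuples has exactly $d-1$ monic
centered representatives, and exactly $d!$ inequivalent labelings
$z_1,\dots,z_d$ of the fixed points.
Again the fibers over $\bD^e$ have the cardinality (\ref{eq:zero}).

\subsubsection{Proof of (ii)}

Let $U\subset\bC^e$ be the set of the points at which both counts in
(ii) are correct. For fixed $d$ and $\bn$, this condition is expressed
by finitely many polynomial equations, inequations, and quantifiers
over $\bC$. So $U$ is constructible by Chevalley's theorem.

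We claim that $U$ contains every point of $\bD^e$ with pairwise
distinct coordinates. Over such a point, the $e$ marked attracting
cycles are distinguished by their multipliers, and $f$ has no others,
apart from $\infty$ in case (P).
In case (R) the marking is therefore determined by $f$.
In case (P) it is determined up to the $d!$ inequivalent labelings of
the fixed points. Together with (i), this proves the claim.

A constructible subset of $\bC^e$ with an interior point contains a
nonempty Zariski open set, and (ii) follows.

\subsubsection{Proof of (iii)}

Normalize $(z_0,z_1,z_2)=(\infty,0,1)$, and choose a point $y_i$ in
each $O_i$. The tuples $(f,z,y)$ form a quasi-projective variety
$\widetilde{\cM}$, which covers $\cM(\bn)$ with degree $n_1\cdots n_r$.
The maps $f$ fixing $\infty$, $0$, $1$ form a smooth variety of
dimension $e$. Each of the remaining $z_k$ and $y_i$ adds one variable
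and one equation, and all the other conditions are open.
Hence every irreducible component of $\widetilde{\cM}$ has dimension
at least $e$.

It follows that, at an isolated point of a fiber, $\Lambda$ is a
finite map germ onto the germ of $\bC^e$. If a fiber has $k$ isolated
points, then all nearby fibers have at least $k$ points.
By (ii), $k\leq D(\bn)$. \qed

\subsection{Consequences}

In the following, $(N_m)_{m\geq 2}$ is a sequence of nonnegative
integers with $\sum_mN_m=d-2$, and $\bn$ is a corresponding vector of
periods in case (R).

\begin{cor}\label{cor:hyp}
In the moduli space of the rational maps of degree $d$ with labeled
fixed points $z_0,\dots,z_d$, consider the hyperbolic components in
which $z_1,\dots,z_d$ are attracting and there are $N_m$ attracting
cycles of period $m$ for each $m\geq 2$. Their number is
\begin{equation}\label{eq:hyp}
(d-2)!\prod_{m\geq 2}m^{N_m}\binom{R_m}{N_m}.
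\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{thm:milnor}, each component contains exactly one map
whose attracting cycles are all superattracting. Its cycles of periods
$m\geq 2$ can be labeled in $\prod_mN_m!$ ways.
So we divide (\ref{eq:zero}) by this number.
\end{proof}

For a set $Z\subset\bC$ of $d$ points, let $f_Z$ be the Newton map of
$\prod_{z\in Z}(x-z)$, and let $G_Z$ be the group of the affine maps
preserving $Z$.

\begin{cor}\label{cor:newton}
Let $Z$ run over the affine equivalence classes of the sets for which
$f_Z$ has $N_m$ superattracting cycles of period $m$ for each
$m\geq 2$. Then
\begin{equation}
\sum_Z\frac{1}{|G_Z|}
=\frac{1}{d(d-1)}\prod_{m\geq 2}m^{N_m}\binom{R_m}{N_m}.
\end{equation}
\end{cor}

\begin{proof}
Each $Z$ has $d!/|G_Z|$ inequivalent labelings. The labeled sets are
the superattracting maps counted by (\ref{eq:hyp}).
\end{proof}

For $d=3$ and $N_2=1$ the sum is $1$. Its only term comes from the
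familiar polynomial $x^3-2x+2$, whose Newton map exchanges $0$ and $1$.

\appendix

\section{Proof of Lemma \ref{lem:trans}}\label{sec:trans}

Steps 2--4 below are the argument by quadratic differentials due to
Thurston and Epstein (see \cite{DH,BE}), written out for our families.
Step 1 allows for coincidences among the marked points.

Take a solution of (\ref{eq:h0})--(\ref{eq:h2}), which is
nondegenerate by Proposition \ref{prop:nondeg}.
Let its coordinates vary linearly in $\varepsilon$ so that the
equations hold modulo $\varepsilon^2$.
A dot denotes the derivative in $\varepsilon$ at $0$, and a prime the
derivative in $x$. We have to show that the variation is a multiple of
the coordinate vector.

Let $K=J\sqcup\{1,\dots,d\}$, where $T$ acts trivially on the second
part. We put
\begin{alignat*}{2}
x_{T^aj}(\varepsilon)&=f_\varepsilon^a(x_j(\varepsilon))
&\qquad&(j\in C,\ 0\leq a<\ell_j),\\
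x_k(\varepsilon)&=z_k(\varepsilon)&&(1\leq k\leq d).
\end{alignat*}
For $1\leq k\leq d$, let $m_k=1$ in case (R) and $m_k=0$ in case (P).
At $\varepsilon=0$, the set $P=\{\,x_k\mid k\in K\,\}$ is a union of
cycles in $\bC$, and contains all the critical points of $f$ in $\bC$.
The equations give
\begin{gather}
\dot x_{Tk}=\dot f(x_k)+f'(x_k)\,\dot x_k\qquad(k\in K),
\label{eq:a1}\\
f_\varepsilon'(x)=u_\varepsilon(x)\prod_{k\in K}
(x-x_k(\varepsilon))^{m_k}+O(\varepsilon^2),\label{eq:a2}
\end{gather}
where $u=d(d-1)/(p')^2$ in case (R), and $u=d/\tau$ in case (P).
Since $P$ contains no pole of $f$, the function $u$ is regular and
nonzero on $P$.

\medskip
{\em Step 1. If $x_k=x_{k'}$, then $\dot x_k=\dot x_{k'}$.}

As the $z_k$ are distinct, we may assume that $k\in J$.
Put $\delta_a=\dot x_{T^ak}-\dot x_{T^ak'}$.
By (\ref{eq:a1}), $\delta_{a+1}=f'(x_{T^ak})\,\delta_a$.
Because $T^L$ is the identity, we get
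$\delta_0=(f^L)'(x_k)\,\delta_0$.
The cycle of $x_k$ contains a critical point, so $\delta_0=0$.

Consequently, there is a function $v:P\to\bC$ with $v(x_k)=\dot x_k$.

\medskip
{\em Step 2. For $y\in P$, the function
\begin{equation}
\eta_y(x)=\frac{v(f(y))-\dot f(x)}{f'(x)}
\end{equation}
is regular at $x=y$, and $\eta_y(y)=v(y)$.}

If $f'(y)\neq 0$, this is (\ref{eq:a1}). Otherwise, we have
$f'(x)=\kappa(x-y)^M(1+O(x-y))$ with $\kappa\neq 0$, where
$M=\sum_{x_k=y}m_k\geq 1$. By (\ref{eq:a2}) and Step 1,
\begin{equation*}
\dot f'(x)=f'(x)\left(-\frac{Mv(y)}{x-y}+O(1)\right).
\end{equation*}
Also, $\dot f(y)=v(f(y))$ by (\ref{eq:a1}). Integrating from $y$, we
obtain
\begin{equation*}
v(f(y))-\dot f(x)=\kappa\,v(y)(x-y)^M+O((x-y)^{M+1}),
\end{equation*}
as required.

\medskip
{\em Step 3.} Let $Q$ be the space of the rational functions
\begin{equation}\label{eq:Q}
q(x)=\sum_{y\in P}\frac{a_y}{x-y},\qquad
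\sum_{y\in P}a_y=\sum_{y\in P}a_y\,y=0,
\end{equation}
and put $\langle q,v\rangle=\sum_ya_yv(y)$.
The elements of $Q$ are exactly the rational functions which are
integrable on $\bC$ and have no pole outside $P$. They are $O(x^{-3})$
at $\infty$. Define
\begin{equation}
(f_*q)(y)=\sum_{f(x)=y}\frac{q(x)}{f'(x)^2}.
\end{equation}
This is a rational function, and $\int|f_*q|\leq\int|q|$ by a change of
variables. It has no pole outside $P$, since $P$ contains $f(P)$ and
the critical values in $\bC$. Hence $f_*q\in Q$. We claim that
\begin{equation}\label{eq:inv}
\langle f_*q,v\rangle=\langle q,v\rangle\qquad(q\in Q).
\end{equation}

The residue of $f_*q$ at a point of $P$ is the sum of the residues of
$q/f'$ at its preimages, and $q/f'$ is regular at the preimages
outside $P$. Therefore
\begin{equation}\label{eq:a3}
\langle f_*q,v\rangle=\sum_{y\in P}v(f(y))\Res_{x=y}\frac{q}{f'}.
\end{equation}
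The poles of $f$ in $\bC$ are simple, so $\dot f/f'$ is regular on
$\bC\setminus P$. It is $O(x)$ at $\infty$. Thus
$q\dot f/f'=O(x^{-2})$, and its residues on $P$ add up to zero.
Subtracting this sum from (\ref{eq:a3}) and using Step 2, we find
\begin{equation*}
\langle f_*q,v\rangle=\sum_{y\in P}\Res_{x=y}(q\,\eta_y)
=\sum_{y\in P}a_yv(y),
\end{equation*}
which is (\ref{eq:inv}).

\medskip
{\em Step 4. The operator $1-f_*$ is invertible on $Q$.}

Suppose that $f_*q=q$, and let $\nu$ be the finite measure on $\bC$
with density $|q|$. By the triangle inequality, $\nu$ is at most its
push-forward under $f$. The two measures have the same total mass, so
$\nu$ is $f$-invariant.
Around a superattracting periodic point $x_j$, choose concentric disks
$V'\subsetneq V$ such that $f^L(V)\subset V'$. Then
$\nu(V')=\nu(f^{-L}(V'))\geq\nu(V)$. Hence $q$ vanishes on an annulus,
and $q=0$. As $Q$ is finite-dimensional, $1-f_*$ is invertible.

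\medskip
By (\ref{eq:inv}) and Step 4, $\langle q,v\rangle=0$ for all $q\in Q$.
In view of (\ref{eq:Q}), this means that $v(y)=\alpha y+\beta$ on $P$
for some constants $\alpha$ and $\beta$.
The equation (\ref{eq:h0}) forces $\beta=0$, so that
$\dot z_k=\alpha z_k$ and $\dot x_j=\alpha x_j$.
In case (P), the constant term of (\ref{eq:h1}) expresses $t^{d-1}$ as
a homogeneous polynomial of degree $d-1$ in these coordinates.
Since $t\neq 0$, we also get $\dot t=\alpha t$.
The variation is thus $\alpha$ times the coordinate vector. \qed

\end{document}
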